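\documentclass[11pt,a4paper]{article}
\usepackage[centertags]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\Xc}{\mathcal X_{\mathrm{can}}}

\begin{document}

\title{Fuchsian families of $(q,h)$-difference systems\\
and their confluence: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule
\begin{abstract}
Duval and Roques solved the Fuchsian systems attached to the maps
$x\mapsto qx+h$ uniformly in $(q,h)$, and proved that the solutions converge
when $q\to1$ or $h\to0$. We give a short, self-contained proof of both
theorems. The first comes from one induction with a rational majorant, the
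second from the same majorant and a telescoping sum. We also remove a
restriction on the passage to the differential case, and give the exact
conditions needed for two assertions that fail in exceptional cases.
\end{abstract}
\hrule
\tableofcontents
\bigskip
\hrule

\section{Introduction}

\subsection{The problem}

Consider, near infinity, a linear system of one of the following kinds:
\begin{enumerate}
\item differential: $xY'(x)=A(x)Y(x)$;
\item $q$-difference: $Y(x)-Y(x/q)=(q-1)A(x)Y(x)$;
\item difference: $(x-h)\bigl(Y(x)-Y(x-h)\bigr)=hA(x)Y(x)$.
\end{enumerate}
If it is Fuchsian and non-resonant, a gauge transformation tangent to the
identity replaces $A(x)$ by its constant term, and the constant system is
solved by special functions called characters and logarithms. The gauge
transformation is a power series in $1/x$ in the first two cases. In the
third it is a factorial series; see Harris \cite{H} and Fitzpatrick and
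Grimm \cite{FG}.

These systems degenerate into one another. The corresponding convergence of
solutions, or confluence, is due to Sauloy \cite{S} for the passage from the
second kind to the first, to Duval \cite{D1,D2} for the passage from the
second to the third, and to Roques \cite{R} for the passage from the third to
the first. Duval and Roques \cite{DR} then placed all three kinds in the
family attached to $x\mapsto qx+h$. They proved one theorem on its uniform
resolution and one on its confluence.

Theirs is the only proof of these two theorems that we know. It imports from
\cite{D1} a convergence criterion and results on the translation, product and
inverse of factorial series. It converts the gauge equation into an auxiliary
system of dimension $n^2$ by expanding a matrix inverse as a factorial series.
It then treats the limits separately, with results from \cite{D2,K,S}. We
replace these ingredients by three observations.
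\begin{enumerate}
\item One linear identity yields the convergence of factorial series, a bound
for their tails, and the positivity of their multiplication table. Nothing
else about them is needed.
\item The recurrence for the coefficients $F_s$ of the gauge transformation
gains a factor $[s]_q$. If one estimates $[s]_qF_s$ instead of $F_s$, the term
that led to the auxiliary system is absorbed in a direct induction.
\item The factors of an infinite product for the character differ from $1$ by
at most the terms of a telescoping series. This settles both limits with
$q\to1$.
\end{enumerate}
The two-step plan and the choice of characters are those of \cite{DR}. So is
the use of Cauchy's method of majorants with the function $1/(x-\la)$, which
comes from \cite{D1,D2}. Lemma \ref{newton} is Newton's interpolation formula
for a simple fraction, and the positivity in Lemma \ref{product} is visible in
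Duval's product formula. Infinite products are a classical route to
$\Gamma_q\to\Gamma$ (see \cite{K} and \cite[\S4.1.1]{DR}), and related uniform
bounds for quotients of $q$-products appear in \cite[Appendix A]{BSS}. No
result of these papers is used below.

The theorems are stated in \S\ref{theorems}. Section 2 deals with factorial
series, and Sections 3 and 4 contain the two proofs.

\subsection{Notation}

The parameters $(q,h)$ lie in $\mathcal Q^+=[1,\infty)\times[0,\infty)$. We
indicate dependence on them by a superscript only when necessary. Put $p=1/q$
and $[t]=[t]_q=(q^t-1)/(q-1)$, with $[t]_1=t$. For integers $s\ge0$ we have
$s\le[s]\le sq^s$. The iterates of a number $x$ under $x\mapsto qx+h$, and the
factorial monomials, are
\[
x_k=q^kx+h[k],\qquad b_0=1,\qquad b_s(x)=\frac1{x_0x_1\cdots x_{s-1}} .
\]
The same notation $a_k,\la_k,t_k$ is used for the iterates of $a,\la,t$. Since
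$b_s$ has order exactly $s$ in $1/x$, every formal power series $f$ in $1/x$
is uniquely a \emph{$(q,h)$-factorial series} $\sum_{s\ge0}f_sb_s$.

Write $f^-(x)=f(x_{-1})=f(px-ph)$ and
\[
\delta f=\frac{x-h}{(q-1)x+h}\,(f-f^-),
\]
with $\delta f=xf'$ when $(q,h)=(1,0)$. For all parameters,
\begin{equation}\label{rules}
f^-=f-\Bigl(q-1+\frac{qh}{x-h}\Bigr)\delta f,\qquad
\delta(fg)=f^-\delta g+(\delta f)g,\qquad \delta b_s=-[s]b_s .
\end{equation}
The last rule follows from $b_s^-/b_s=x_{s-1}/x_{-1}$ and
$x_{s-1}-x_{-1}=p[s]\bigl((q-1)x+h\bigr)$.

Let $\ell=h/(q-1)\in[0,\infty]$, with $\ell=0$ whenever $h=0$. Define
\[
\rho_\ell(x)=|x+\ell|-\ell,\qquad \rho_\infty(x)=\operatorname{Re}x,\qquad
V_\ell(\la)=\{x\in\C:\rho_\ell(x)>\la\}.
\]
The function $\rho_\ell(x)$ is continuous on $[0,\infty]\times\C$, and
\begin{equation}\label{rho}
|x|\ge\rho_\ell(x),\qquad \rho_\ell(qx+h)=q\rho_\ell(x)+h .
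\end{equation}
The set $V_\ell(\la)$ is the domain $V^{(q,h)}(\la)$ of \cite{DR}.

We study families of systems
\begin{equation}\label{syst}
\delta Y=AY,\qquad A=\sum_{s\ge0}A_sb_s,\quad A_s\in M_n(\C),\qquad
(q,h)\in\Lambda\subset\mathcal Q^+ .
\end{equation}
Matrices carry an operator norm. Another norm would only change the constants
$C,C'$ below.

\begin{defi}
Let $C,\la\ge0$. The family of series $A$ is \emph{Fuchsian $(C,\la)$} if,
throughout $\Lambda$,
\[
\|A_s\|\le Cq^{s-1}\la_0\la_1\cdots\la_{s-2}\qquad(s\ge1).
\]
The family of systems is Fuchsian $(C,\la)$ if in addition $I-(q-1)A_0$ is
invertible. A system is \emph{non-resonant} if $u\ne q^sv-[s]$ for all
eigenvalues $u,v$ of $A_0$ and all integers $s\neq0$.
\end{defi}

Let $(x;p)_\nu=\prod_{0\le k<\nu}(1-p^kx)$. We use Jacobi's theta function in
its product form $\Theta_q(x)=(p;p)_\infty(x;p)_\infty(p/x;p)_\infty$. Complex
powers are principal values.

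\begin{defi}
The \emph{character} of exponent $c\in\C$ is
\[
e_c(x)=\begin{cases}
(q\ell)^c\,\dfrac{(z;p)_\infty}{(p^cz;p)_\infty},\quad z=\dfrac{x+\ell}{q\ell},
 & q>1,\ h>0,\\[3mm]
h^c\,\dfrac{\Gamma(1+c-x/h)}{\Gamma(1-x/h)}, & q=1,\ h>0,\\[3mm]
\Theta_q(x)/\Theta_q(p^cx), & q>1,\ h=0,\\[1mm]
(-x)^c, & q=1,\ h=0.
\end{cases}
\]
The \emph{logarithms} are the functions $\partial_c^ke_c/k!$.
\end{defi}

Fix a Jordan matrix $M$, independent of $(q,h)$, whose blocks have eigenvalues
$c_1,\dots,c_m$. Put $g(c)=-[-c]$ and define, by the holomorphic functional
calculus in the variable $c$,
\[
J_0=g(M),\qquad \E_{J_0}(x)=e_M(x).
\]
These are the block matrices of \cite[\S1.2]{DR}; the entries of $\E_{J_0}$
are characters and logarithms. When $A_0=PJ_0P^{-1}$ we put
$\E_{A_0}=P\E_{J_0}P^{-1}$.

Since $g(c_i)-\bigl(q^sg(c_j)-[s]\bigr)=q^{-c_i}[s+c_i-c_j]$, the matrix $J_0$
is resonant exactly when
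\begin{equation}\label{res}
[s+c_i-c_j]_q=0\quad\text{for some $i,j$ and some integer } s\ne0 .
\end{equation}
We then call the point $(q,h)$ \emph{resonant}. Only
$s=\operatorname{Re}(c_j-c_i)$ can occur in \eqref{res}, so the resonant
points form a closed set.

\subsection{The two theorems}\label{theorems}

The substitution $Y=FX$ turns $A$ into $A^F=(F^-)^{-1}(AF-\delta F)$. By a
\emph{fundamental matrix} we mean a meromorphic matrix, with determinant not
identically zero, that satisfies the system wherever both sides are defined.
For $(q,h)=(1,0)$ the plane is cut along $\R^+=[0,\infty)$.

\begin{theo}\label{T1}
Let $\Lambda$ be bounded, and let the family \eqref{syst} be Fuchsian
$(C,\la)$ and non-resonant. Suppose that $A_0=PJ_0P^{-1}$, where $P$ and
$P^{-1}$ are bounded on $\Lambda$, and that no $c_i-c_j$ is a non-zero
integer.
\begin{enumerate}
\item For each $(q,h)\in\Lambda$, exactly one formal series
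$F=I+\sum_{s\ge1}F_sb_s$ satisfies $A^F=A_0$.
\item If no point of $\overline\Lambda$ is resonant, the family $F$ is
Fuchsian $(C',\la')$ for some $C'$ and some $\la'\ge\la$. In general this
conclusion holds if and only if each $F_s$ is bounded on $\Lambda$.
\item For any such pair $(C',\la')$:
\begin{enumerate}
\item given $Q\in GL_n(\C)$, the matrix $FQ\E_{J_0}$ is a fundamental matrix
of \eqref{syst} in $V_\ell(\la')$ if and only if $QJ_0=A_0Q$;
\item the \emph{canonical solution} $\Xc=F\E_{A_0}$ is a fundamental matrix in
$V_\ell(\la')$. It does not depend on $P$, provided that blocks of $J_0$ with
the same eigenvalue have the same exponent $c_j$.
\end{enumerate}
\end{enumerate}
\end{theo}

The provisos in 2 and 3(b) are absent from the statement in \cite{DR}, where
$q^c$ is tacitly taken to determine $c$. Both are automatic if the differences
$c_i-c_j$ are real, and the first is also automatic if $\Lambda$ is closed. We
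show in \S\ref{end} that neither can be omitted, and that Theorem \ref{T1}
covers every case in which these two assertions are true.

Now let $(q,h)\in\Lambda$ tend to a boundary point $(q_0,h_0)$ of
$\mathcal Q^+$ in one of three ways. In each case $\ell$ has a limit $\ell_0$,
and we specify an exceptional set $S$.
\begin{description}
\item[C1] $q_0>1$ and $h_0=0$. Here $\ell_0=0$ and
$S=\bigcup_jq_0^{\,c_j+\Z}$.
\item[C2] $q_0=1$ and $h_0>0$. Here $\ell_0=\infty$ and
$S=\bigcup_jh_0(c_j+\N^*)$.
\item[C3] $(q_0,h_0)=(1,0)$ and $\ell\to\ell_0\in[0,\infty]$. Here $S=\R^+$.
\end{description}

\begin{theo}\label{T2}
Under the hypotheses of Theorem \ref{T1}, suppose that in one of these cases
each $A_s$ has a limit $A_s^{(q_0,h_0)}$ and $P$ has an invertible limit.
\begin{enumerate}
\item The $(q_0,h_0)$-factorial series with coefficients $A_s^{(q_0,h_0)}$
converges in $V_{\ell_0}(\la)$.
\item Suppose that the system it defines is Fuchsian and non-resonant. Then a
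pair $(C',\la')$ as in Theorem \ref{T1} exists, at least after restricting
$\Lambda$ to a neighbourhood of $(q_0,h_0)$. For any such pair,
\[
\Xc^{(q,h)}\longrightarrow\Xc^{(q_0,h_0)}
\]
uniformly on compact subsets of $V_{\ell_0}(\la')\setminus S$. In case
{\bf C1} this limit is taken along $q=q_0$, $h=(1-p)p^\nu$, with $\nu\in\N$
tending to infinity.
\end{enumerate}
\end{theo}

In \cite[Th\'eor\`eme 2]{DR}, case {\bf C3} is restricted to
$0<\ell_0<\infty$. The exceptional set is printed there as $c+h_0\N^*$ in both
other cases; it has to be read as the set $S$, which carries the poles of the
limiting characters.

\section{Some properties of $(q,h)$-factorial series}

\subsection{Simple fractions}

\begin{lem}\label{newton}
Let $j\ge0$, and let $a$ be a real number with $a_j\ge0$. Then
\begin{equation}\label{exp}
\frac{b_j(x)}{x-a}=\sum_{s\ge j}q^s\,a_j\cdots a_{s-1}\,b_{s+1}(x),
\end{equation}
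both formally and for real $x>\max(a,0)$. The coefficients are non-negative.
For such $x$, the sum of the terms with $s\ge N\ge j$ is at most
\[
\frac{b_j(x)}{x-a}\prod_{k=j}^{N-1}\Bigl(1-\frac{x-a}{x+hk}\Bigr).
\]
\end{lem}

\begin{proof}
Multiplying the identity $x_s=q^s(x-a)+a_s$ by $b_{s+1}/(x-a)$ gives
\[
\frac{b_s}{x-a}=q^sb_{s+1}+a_s\frac{b_{s+1}}{x-a}.
\]
Apply this for $s=j,\dots,N-1$. We obtain the terms $s<N$ of \eqref{exp}, with
remainder
\[
\frac{b_j(x)}{x-a}\prod_{k=j}^{N-1}\frac{a_k}{x_k}.
\]
Its order in $1/x$ exceeds $N$, which proves the formal statement. For
$x>\max(a,0)$ and $k\ge j$,
\[
0\le\frac{a_k}{x_k}=1-\frac{q^k(x-a)}{q^kx+h[k]}\le1-\frac{x-a}{x+hk}.
\]
This gives the bound, which tends to $0$ because $\sum_k1/(x+hk)$ diverges.
\end{proof}

Write $f\ll G$ if $\|f_s\|\le G_s$ for all $s$. The case $j=0$ of \eqref{exp}
shows that a family $f$ is Fuchsian $(C,\la)$ exactly when
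\[
f-f_0\ll\frac C{x-\la}.
\]
It also shows that the coefficients of $b_1,b_2,\dots$ in $1/(x-a)$ are
non-decreasing functions of $a\ge0$, and are at least $1$ when $a\ge1$.

\subsection{A sufficient condition for convergence}

\begin{lem}\label{tail}
Suppose that $f-f_0\ll C/(x-\la)$ with $\la\ge0$, and that $h\le H$. If
$\rho_\ell(x)\ge t>\la$, then
\[
\sum_{s>N}\|f_s\|\,|b_s(x)|\le
\frac C{t-\la}\prod_{k=0}^{N-1}\Bigl(1-\frac{t-\la}{t+Hk}\Bigr).
\]
The right side is independent of $(q,h)$ and tends to $0$ as $N\to\infty$. In
particular $f$ converges to a holomorphic function in $V_\ell(\la)$, and
$f(x)\to f_0$ as $x\to+\infty$.
\end{lem}

\begin{proof}
By \eqref{rho} we have $|x_k|\ge t_k$, so $|b_s(x)|\le b_s(t)$. Apply Lemma
\ref{newton} at the point $t$, with $j=0$ and $a=\la$.
\end{proof}

\subsection{Product}

\begin{lem}\label{product}
There are continuous functions $\gamma_{ij}^s\ge0$ on $\mathcal Q^+$ such that
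$b_ib_j=\sum_{s\ge i+j}\gamma_{ij}^sb_s$, both formally and for real $x>0$.
\end{lem}

\begin{proof}
Assume $i\le j$, and divide $b_j$ successively by $x_0,\dots,x_{i-1}$. We have
$x_k=q^k(x-a)$ with $a=h[-k]\le0$, and $a_s=h[s-k]\ge0$ for $s\ge k$. By Lemma
\ref{newton}, for $s\ge j>k$ the quotient $b_s/x_k$ is therefore a series in
$b_{s+1},b_{s+2},\dots$ with non-negative continuous coefficients. Each final
coefficient is a finite sum of products of these. The rearrangements at $x>0$
are allowed because all terms are non-negative.
\end{proof}

Thus $(ff')_s=\sum_{i+j\le s}\gamma_{ij}^sf_if'_j$ for any two series $f,f'$,
so majorants can be multiplied. Moreover, if $f$ and $f'$ converge absolutely
at a real point $x>0$, Fubini's theorem shows that their formal product
converges there to $f(x)f'(x)$.

\section{Proof of Theorem \ref{T1}}

\subsection{The case of a constant matrix}

\begin{prop}\label{const}
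The matrix $\E_{J_0}$ is a fundamental matrix of $\delta Y=J_0Y$. If
$g(c_i)=g(c_j)$ implies $c_i=c_j$, then $\E_{A_0}$ does not depend on $P$.
\end{prop}

\begin{proof}
For $(q,h)\ne(1,0)$, the product expansions and $\Gamma(u+1)=u\Gamma(u)$ give
\[
\frac{e_c^-}{e_c}=p^c\,\frac{h[c+1]-x}{h-x}=1-g(c)\,\frac{(q-1)x+h}{x-h}.
\]
Hence $\delta e_c=g(c)e_c$, which is also clear for $(q,h)=(1,0)$. Substituting
$M$ for $c$ gives $\delta\E_{J_0}=J_0\E_{J_0}$. The matrix $\E_{J_0}$ is
triangular with characters on the diagonal, so its determinant is not
identically zero.

The derivative of $g$ never vanishes. If $g$ is injective on the spectrum of
$M$, it therefore has a holomorphic inverse $\psi$ near the spectrum of $J_0$
with $\psi(J_0)=M$. Then $PMP^{-1}=\psi(A_0)$ and $\E_{A_0}=e_{\psi(A_0)}$,
which does not involve $P$.
\end{proof}

\subsection{The gauge transformation}

Put $B=A-A_0$. The condition $A^F=A_0$ reads
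\begin{equation}\label{gauge}
\delta F=AF-F^-A_0 .
\end{equation}
By the first rule in \eqref{rules}, this is equivalent to
\begin{equation}\label{gauge2}
(\delta F)\bigl(I-(q-1)A_0\bigr)+FA_0-A_0F=BF+\frac{qh}{x-h}(\delta F)A_0 .
\end{equation}
For $F_0=I$ the constant terms agree. The coefficients of $b_s$, $s\ge1$, give
\begin{equation}\label{rec}
L_sF_s=-\Bigl(BF+\frac{qh}{x-h}(\delta F)A_0\Bigr)_s ,
\end{equation}
where
\[
L_sU=[s]\,U\bigl(I-(q-1)A_0\bigr)+A_0U-UA_0=([s]I+A_0)U-q^sUA_0 .
\]
The eigenvalues of $L_s$ are the numbers $[s]+u-q^sv$, with $u,v$ eigenvalues
of $A_0$. So $L_s$ is invertible by non-resonance. The right side of
\eqref{rec} involves only $F_0,\dots,F_{s-1}$, because $B$ and $1/(x-h)$ have
no constant term. This proves assertion 1.

\begin{prop}\label{main}
If each $F_s$ is bounded on $\Lambda$, there are constants $C'$ and
$\la'\ge\la$ such that, throughout $\Lambda$,
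\[
\sum_{s\ge1}[s]\,\|F_s\|\,b_s\ll\frac{C'}{x-\la'} .
\]
\end{prop}

\begin{proof}
We have $I-(q-1)A_0=Pq^{-M}P^{-1}$. Hence there are constants
$\alpha,\beta,H>0$ with
\[
\|A_0\|\le\alpha,\qquad \bigl\|(I-(q-1)A_0)^{-1}\bigr\|\le\beta,\qquad qh\le H
\]
on $\Lambda$. The first expression for $L_s$ gives
\begin{equation}\label{gain}
\|L_sU\|\ge\Bigl(\frac{[s]}\beta-2\alpha\Bigr)\|U\|\ge\frac{[s]}{2\beta}\|U\|
\qquad(s\ge4\alpha\beta).
\end{equation}
Let $\mu=\max(1,\la,H)$, so that $B\ll C/(x-\mu)$ and
$qh/(x-h)\ll H/(x-\mu)$. Choose $C'\ge2\beta(C+\alpha H)$ so large that
$[s]\|F_s\|\le C'$ on $\Lambda$ for $1\le s<4\alpha\beta$. Put $\la'=\mu+C'$
and
\[
Z=1+\frac{C'}{x-\la'},\qquad\text{so that}\qquad Z=1+\frac{C'}{x-\mu}\,Z .
\]

We prove $[s]\|F_s\|\le Z_s$ by induction on $s\ge1$. For $s<4\alpha\beta$ it
holds because $Z_s\ge C'$. Let $s\ge4\alpha\beta$. By the induction
hypothesis, $Z$ majorizes both $F$ and $\delta F=-\sum_k[k]F_kb_k$ in all
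orders below $s$. Then \eqref{gain}, \eqref{rec} and Lemma \ref{product} give
\[
[s]\|F_s\|\le2\beta(C+\alpha H)\Bigl(\frac Z{x-\mu}\Bigr)_s\le Z_s .\qedhere
\]
\end{proof}

\subsection{End of the proof of Theorem \ref{T1}}\label{end}

The equivalence in assertion 2 follows from Proposition \ref{main}, since a
Fuchsian family over a bounded set has bounded coefficients. Suppose that
$\overline\Lambda$ contains no resonant point. For fixed $s$, the operator
$U\mapsto([s]I+J_0)U-q^sUJ_0$ is continuous in $(q,h)$ and invertible on the
compact set $\overline\Lambda$. Its inverse is therefore bounded, and so is
$L_s^{-1}$, by conjugation with $P$. Induction in \eqref{rec} now shows that
each $F_s$ is bounded. This proves assertion 2.

By Lemma \ref{tail}, $F$ is holomorphic in $V_\ell(\la')$ and
$\det F\not\equiv0$. The operator $\delta$ may be applied to its series term by
term, and by Proposition \ref{main} every series in \eqref{gauge2} converges
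absolutely for large real $x$. By Lemma \ref{product}, the sums satisfy
\eqref{gauge2}, and hence \eqref{gauge}, at those points. Analytic
continuation extends \eqref{gauge} to $V_\ell(q\la'+h)$, the domain on which
$x$ and $x_{-1}$ both lie in $V_\ell(\la')$. For $Y=Q\E_{J_0}$, the product
rule and Proposition \ref{const} now give
\[
\delta(FY)-AFY=F^-(\delta Y-A_0Y)=F^-(QJ_0-A_0Q)\E_{J_0}.
\]
This proves 3(a). Taking $Q=P$ and using Proposition \ref{const} again gives
3(b). \qed

\medskip
\noindent\emph{Why the two provisos are needed.}
For assertion 2, let $E$ be the $2\times2$ matrix unit in position $(1,2)$,
and take
\[
\Lambda=\{(q,0):2<q<3\},\qquad
M=\operatorname{diag}\Bigl(0,\,1+\frac{2\pi i}{\ln2}\Bigr),\qquad
A=J_0+\frac Ex .
\]
All the hypotheses of Theorem \ref{T1} hold with $P=I$. But \eqref{rec} gives
$F_1=-E/[-2\pi i/\ln2]_q$, which is unbounded as $q\to2$.

For 3(b), suppose that $g(c_i)=g(c_j)$ with $c_i\ne c_j$. Then $q>1$, and
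$e_{c_i+u}=\theta e_{c_j+u}$ for all $u$, where $\theta=(q\ell)^{c_i-c_j}$ if
$h>0$ and $\theta=1$ if $h=0$. If $\theta=1$, replacing $c_i$ by $c_j$ changes
neither $J_0$ nor $\E_{J_0}$, so the proviso can be arranged. If $\theta\ne1$,
the matrix unit $T$ in the upper right corner of the block $(i,j)$ commutes
with $J_0$ but not with $\E_{J_0}$. Then $P$ and $P(I+T)$ give different
matrices $\E_{A_0}$.

\section{Proof of Theorem \ref{T2}}

Since $\Xc=FP\E_{J_0}P^{-1}$ and $P$ has an invertible limit, it is enough to
study $\E_{J_0}$ and $F$.

\subsection{Confluence of the characters and logarithms}

\begin{prop}\label{char}
Let $X$ be a compact subset of $\C\setminus(S\cup\{0\})$, and let $D$ be a
sufficiently small closed disc centred at one of the $c_j$. In each of the
limits of Theorem \ref{T2}(2), $e_c^{(q,h)}(x)\to e_c^{(q_0,h_0)}(x)$
uniformly for $(c,x)\in D\times X$.
\end{prop}

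\begin{proof}
\emph{Case} {\bf C1}. For $h=(1-p)p^\nu$ we have $q\ell=p^\nu$ and $z=q^\nu y$,
where $y=x+p^{\nu+1}$. Separating the first $\nu$ factors of each product
gives
\[
e_c(x)=\frac{(y;p)_\infty}{(p^cy;p)_\infty}
\prod_{k=1}^\nu p^c\frac{1-q^ky}{1-q^kp^cy}
=\frac{(y;p)_\infty\,(p/y;p)_\nu}{(p^cy;p)_\infty\,(p^{1-c}/y;p)_\nu}.
\]
This tends uniformly to $\Theta_q(x)/\Theta_q(p^cx)$.

\smallskip
\emph{Cases} {\bf C2} \emph{and} {\bf C3}. Suppose first that $h>0$, and put
$w_u=h[u]-x$. Then
\begin{equation}\label{gauss}
e_c(x)=\lim_{N\to\infty}T_N,\qquad
T_N=w_N^{\,c}\prod_{k=1}^{N-1}\frac{w_k}{w_{k+c}} .
\end{equation}
For $q>1$ this follows from $w_u=\ell q^u(1-p^{u-1}z)$. For $q=1$ it follows
from the classical formula $\Gamma(N+u+c)/\Gamma(N+u)\sim N^c$.

Put $\ve=q-1$ and
\[
R(v)=\frac{(1+v)^c}{1+[c]v},\qquad
v_k=\frac{hq^k}{w_k}=\ve+\frac{h+\ve x}{w_k}.
\]
There is $\eta\in(0,1)$ such that $R$ is holomorphic and uniformly bounded on
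$|v|\le2\eta$, for $c\in D$ and $\ve\le\eta$. The function $R-1$ vanishes at
$0$ and at $\ve$, with a double zero if $\ve=0$. The maximum principle gives
\begin{equation}\label{schwarz}
|R(v)-1|\le K|v|\,|v-\ve|\qquad(|v|\le\eta).
\end{equation}
Here and below, $K$ denotes constants depending only on $X$, $D$ and
$(q_0,h_0)$.

There are $\kappa>0$ and $k_0\ge1$ such that, for $(q,h)$ near $(q_0,h_0)$,
$x\in X$ and $k\ge k_0$,
\[
w_k\notin(-\infty,0],\qquad |w_k|\ge\kappa(1+h[k]),\qquad |v_k|\le\eta .
\]
In case {\bf C2}, take $k_0$ large and use $h[k]\ge h_0k/2$. In case {\bf C3},
take $k_0=1$: the compact set $X$ avoids $\R^+$, and $h,\ve$ tend to $0$.

We have $w_{k+1}=w_k(1+v_k)$ and $w_{k+c}=w_k(1+[c]v_k)$. For $k\ge k_0$ the
horizontal segment from $w_k$ to $w_{k+1}$ avoids the branch cut. So
\eqref{gauss} becomes
\[
e_c(x)=T_{k_0}\prod_{k\ge k_0}R(v_k).
\]
By \eqref{schwarz} and the inequality $1+h[k+1]\le(q+h)(1+h[k])$,
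\[
|R(v_k)-1|\le K(h+\ve)\frac{hq^k}{|w_k|^2}
\le K(h+\ve)\Bigl(\frac1{1+h[k]}-\frac1{1+h[k+1]}\Bigr).
\]
Summing gives
\begin{equation}\label{tele}
\sum_{k\ge N}|R(v_k)-1|\le K\,\frac{h+\ve}{1+hN}\qquad(N\ge k_0).
\end{equation}

In case {\bf C2}, $h$ stays away from $0$, so the product converges uniformly
in $(q,h,c,x)$. Its factors, including $T_{k_0}$, are continuous in these
variables. Hence so is $e_c(x)$, which gives the result.

In case {\bf C3}, take $N=k_0=1$ in \eqref{tele}. We obtain
\begin{equation}\label{rate}
e_c(x)=(h-x)^c\bigl(1+O(h+q-1)\bigr)
\end{equation}
uniformly on $D\times X$. For $q>1$ close to $1$, the poles $q^{c+\Z}$ lie
outside $X$. Letting $h\to0$ as in case {\bf C1} then extends \eqref{rate} to
$h=0$, and it is trivial at $(1,0)$. Thus $e_c(x)\to(-x)^c$ however $(q,h)$
tends to $(1,0)$.
\end{proof}

Cauchy's formula in the variable $c$ gives the convergence of the logarithms.
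Therefore $\E_{J_0}^{(q,h)}\to\E_{J_0}^{(q_0,h_0)}$ uniformly on $X$.

\subsection{Confluence of the gauge transformation}

The inequalities defining a Fuchsian $(C,\la)$ family pass to the limit. Lemma
\ref{tail}, applied at $(q_0,h_0)$, shows that the limit series converges in
$V^{(q_0,h_0)}(\la)$. This domain equals $V_{\ell_0}(\la)$ in cases {\bf C1}
and {\bf C2}, and contains it in case {\bf C3}. This proves assertion 1.

Suppose now that the limit system is non-resonant. Since the resonant points
form a closed set, some closed neighbourhood of $(q_0,h_0)$ contains none of
them. Theorem \ref{T1} supplies a pair $(C',\la')$ on the part of $\Lambda$ in
that neighbourhood.

Each $L_s$ tends to an invertible operator, and the $\gamma_{ij}^s$ are
continuous. Induction in \eqref{rec} therefore gives
$F_s^{(q,h)}\to F_s^{(q_0,h_0)}$ for every $s$. In particular the limit
coefficients also satisfy the bounds $(C',\la')$.

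Let $X$ be a compact subset of $V_{\ell_0}(\la')$. By the continuity of
$\rho$, there is $t>\la'$ such that $\rho_\ell\ge t$ on $X$ for all $\ell$
near $\ell_0$. By \eqref{rho} this inequality also holds for the value of
$\ell$ at $(q_0,h_0)$. Lemma \ref{tail} now bounds the tails of $F^{(q,h)}$ and
of $F^{(q_0,h_0)}$ on $X$ by one sequence tending to $0$. Each term $F_sb_s$
converges uniformly on $X$, because $|x_k|\ge t$ there. Hence
$F^{(q,h)}\to F^{(q_0,h_0)}$ uniformly on $X$, in all three cases. Together
with Proposition \ref{char}, this proves Theorem \ref{T2}. \qed

\medskip
The values $\ell_0=0$ and $\ell_0=\infty$ in case {\bf C3} include the families
$h=0$ and $q=1$, which are the settings of \cite{S} and \cite{R}. A side remark
in \cite[\S4.1.1]{DR} says that the characters have no limit when $\ell_0=0$;
estimate \eqref{rate} shows that they do converge.

\end{document}
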